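\documentclass{article}

\title{Avalanche consumption and the accuracy of the mean field approach
under arbitrary overlapping of the density profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Most quantitative results in the kinetics of condensation rest on the mean
field approach, in which all droplets draw vapor from one uniform reservoir.
In the diffusion regime, however, each droplet has its own density profile.
Kurasov obtained this profile from the Green function of the diffusion
equation \cite{PhysA}. Its effect on nucleation is measured by
$$
\sigma=\Gamma^2 v_l/v_v ,
$$
where $v_l$ and $v_v$ are the volumes per molecule in the liquid and in the
vapor, and $\Gamma$ is the logarithmic derivative of the nucleation rate
with respect to the supersaturation. In \cite{source} he required the profile
to stay within 15 percent of the stationary one, and obtained $\sigma<1/400$
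as the condition for using the mean field approach.

Beyond the mean field one usually assigns to each droplet a volume excluded
from nucleation. This idea goes back to \cite{PFS} and was developed in
\cite{PhysA,dense,KKS,KMS,KS}. The difficulty is that the profiles overlap
and the positions of the droplets are correlated. In \cite{dense} several
approximate models were proposed to estimate the process from both sides. In
\cite{overlap}, where the absence of an exact solution is noted, the
overlapping was treated as a perturbation. Even for sharp excluded zones,
Kolmogorov's formula \cite{Kolm} is not exact when the radii grow as
$t^{1/2}$. In that case successive approximations and simulations indicate a
small error \cite{Alek,TF}. We know of no proved error bound for the number
of droplets in any of these descriptions of diffusion profiles.

Our aim is to prove such bounds for all $\sigma$, keeping all overlaps and
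correlations. Let $N$ be the final mean number of droplets per unit volume,
$N_0$ its mean field value, and $N_*$ the value given by Kolmogorov's formula
with the excluded volume of a solitary droplet. We shall show that
$$
N_*\le N\le 1.08\,N_*\qquad\mbox{for every }\sigma>0 .
$$
The same bound holds for any profile whose excluded volume grows at least as
fast as in the diffusion regime. We shall also show that $N_0$ never exceeds
$N$, and that its error is below 15 percent for all $\sigma\le1$ and above 15
percent for all $\sigma\ge12.5$.

\medskip

We begin with the model of \cite{PhysA,source,dense}. A supersaturation
$\Phi$ is created at $t=0$ in an infinite system. A droplet of age $\tau$
lowers the supersaturation $\zeta$ at the distance $r$ according to
$$
\frac{\Phi-\zeta}{\Phi}=\sqrt{\frac{2v_l}{\pi v_v}}\,f(\beta),\qquad
f(\beta)=\int_\beta^\infty\Big(\frac1{\beta^2}-\frac1{x^2}\Big)^{1/2}
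e^{-x^2}dx ,
$$
where $\beta=r/\sqrt{4D\tau}$ and $D$ is the diffusion coefficient. The
substitution $y=x^2-\beta^2$ gives
$$
f(\beta)=\frac{e^{-\beta^2}}{2\beta}\int_0^\infty
\frac{y^{1/2}e^{-y}}{y+\beta^2}\,dy=\frac{\sqrt\pi}{2\beta}\,h(\beta),\qquad
h(\beta)=e^{-\beta^2}-\sqrt\pi\,\beta\,{\rm erfc}\,\beta .
$$
This is the classical self-similar shape of Zener and Frank \cite{ZF}. The
function $h$ is the ratio of the profile to the stationary one. It decreases
from 1 to 0, since $h'=-\sqrt\pi\,{\rm erfc}\,\beta$. Put
\begin{equation}\label{u}
u({\bf x},\tau)=\delta H(\beta),\qquad H(\beta)=h(\beta)/\beta,\qquad
\delta=\sqrt{\sigma/2},
\end{equation}
and $u=0$ for $\tau\le0$. The letters $p,q$ will denote points of space-time
and $t_p,t_q$ their times. The profiles add up, so the nucleation rate at $q$
is
\begin{equation}\label{model}
I(q)=I_0e^{-U(q)},\qquad U(q)=\sum_p u(q-p),
\end{equation}
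where the sum runs over the birth points of the droplets. Angular brackets
will denote expectations. The quantities of interest are
$$
n(t)=\langle e^{-U({\bf x},t)}\rangle,\qquad N=I_0\int_0^\infty n(t)\,dt .
$$

Define
$$
\varphi=1-e^{-u},\qquad V(\tau)=I_0\int\varphi({\bf x},\tau)\,d{\bf x},\qquad
Z(t)=\int_0^tV(\tau)\,d\tau ,
$$
with $V=Z=0$ for negative arguments. Thus $V/I_0$ is the excluded volume of a
solitary droplet. Kolmogorov's approximation is $n=e^{-Z}$, and
$$
N_*=I_0\int_0^\infty e^{-Z(t)}dt .
$$

For the profile (\ref{u}), differentiation verifies that
\begin{equation}\label{T}
T(\beta)\equiv\int_\beta^\infty6x^2H(x)\,dx=e^{-\beta^2}-2\beta^2h(\beta),
\qquad T(0)=1 .
\end{equation}
Hence $I_0\int u\,d{\bf x}=c\tau^{3/2}$ with
$c=\frac{16\pi}{3}\,\delta I_0D^{3/2}$, and
\begin{equation}\label{kappa}
V(\tau)=\kappa c\,\tau^{3/2},\qquad
\kappa(\sigma)=\frac1\delta\int_0^\infty
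\big(1-e^{-\delta H(\beta)}\big)\,6\beta^2d\beta .
\end{equation}
The function $\kappa$ decreases with $\sigma$ and tends to 1 as $\sigma\to0$.
With $\Gamma_E$ denoting Euler's gamma function,
\begin{equation}\label{Nstar}
Z=(t/t_*)^{5/2},\qquad t_*=\Big(\frac5{2\kappa c}\Big)^{2/5},\qquad
N_*=\Gamma_E(7/5)\,I_0t_* .
\end{equation}

\medskip

The first step is to bound $n(t)$ from both sides. In this step $u\ge0$ may
be any measurable profile for which $V$ is bounded on finite intervals.

We realize the process (\ref{model}) by random thinning, as is done for
generalized Mat\'ern processes \cite{RAD}. Take a Poisson process of
candidates with intensity $I_0$ in the region $t>0$. For each pair of
candidates draw an arrow $p\to q$, independently, with probability
$\varphi(q-p)$. A candidate is declared a droplet if no arrow comes to it
from a droplet. The mean number of chains of $k$ arrows ending at a given
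point with time $t$ is at most $(t\sup_{[0,t]}V)^k/k!$. The sum over $k$
converges, so each candidate has finitely many ancestors and the rule
determines its status. Given the past, a candidate at $q$ becomes a droplet
with probability $\prod_p(1-\varphi(q-p))=e^{-U(q)}$, as (\ref{model})
requires.

Add a test point $o=({\bf0},t)$ and draw arrows to it by the same rule. Call
a candidate red if it sends an arrow to $o$, and blue otherwise. The red and
blue candidates form independent Poisson processes. The red one has intensity
$\mu(dq)=I_0\varphi(o-q)\,dq$ on $0<t_q<t$, with total mass $Z(t)$. Now
$n(t)$ is the probability that no red candidate is a droplet. This is
certainly so when there are no red candidates, and therefore
$n(t)\ge e^{-Z(t)}$.

Conversely, if no red candidate is a droplet, then every red candidate
receives an arrow from a blue one. Given the set $\eta_b$ of blue points, the
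number of red candidates receiving no blue arrow is a Poisson variable with
mean $X(\eta_b)$, where
$$
X(\eta)=\int\mu(dq)\prod_{p\in\eta}\big(1-\varphi(q-p)\big).
$$
Thus $n(t)\le\langle e^{-X(\eta_b)}\rangle$. Adding points can only diminish
$X$, so
\begin{equation}\label{nX}
n(t)\le\langle e^{-X(\eta)}\rangle ,
\end{equation}
where $\eta$ is a Poisson process of the full intensity $I_0$ on the time
interval $(0,t)$.

To estimate (\ref{nX}), first keep only the points of $\eta$ lying in a large
spatial ball, and reveal them in the order of time. Put $A=1/\ln2$, and for
$0\le s\le t$ put
$$
P_s(q)=e^{-AZ(t_q-s)}\prod_{p\in\eta,\ t_p\le s}\big(1-\varphi(q-p)\big),
$$
$$
X_s=\int\mu(dq)P_s(q),\qquad S_s=\int\mu(dq)\,V(t_q-s)P_s(q).
$$
Then $X_t=X(\eta)$, while $X_0=\int_0^tV(t-s)e^{-AZ(s)}ds$ is not random.
Between the points of $\eta$ the value $X_s$ grows at the rate $AS_s$. At a
point $p=({\bf x},s)$ it falls by
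$$
J({\bf x},s)=\int\mu(dq)\,P_{s-}(q)\,\varphi(q-p).
$$
Integration over the ball gives $I_0\int J\,d{\bf x}\le S_s$ for almost every
$s$. Since $\mu(dq)\le I_0\,dq$, we also have
$$
J\le\int_0^\infty V(\tau)e^{-AZ(\tau)}d\tau\le\frac1A=\ln2 .
$$
By convexity $e^J-1\le AJ$ for $0\le J\le\ln2$. The compensation formula for
the Poisson process now gives
$$
\langle e^{-X_t}\rangle-e^{-X_0}=\int_0^t\Big\langle e^{-X_s}
\Big[-AS_s+I_0\int(e^J-1)\,d{\bf x}\Big]\Big\rangle\,ds\le0 .
$$
The ball is removed by monotone convergence. So, {\em for an arbitrary
profile and all $t$,}
\begin{equation}\label{general}
e^{-Z(t)}\le n(t)\le\exp\Big(-\int_0^tV(t-s)\,e^{-Z(s)/\ln2}\,ds\Big).
\end{equation}
The upper bound is similar in spirit to Suen's inequality \cite{Suen}, but it
needs no weakness of the dependence. Apart from the constant $\ln2$, it is the
second iteration of the mean field equation written with the kernel $V$.

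\medskip

The second step uses the avalanche character of the consumption. We express it
by the condition
\begin{equation}\label{aval}
Z(t)/t^{5/2}\ \mbox{ is positive and nondecreasing for }t>0 .
\end{equation}
It holds for (\ref{u}), and whenever $V(\tau)/\tau^{3/2}$ is positive and
nondecreasing. It implies
$$
Z(s)^{2/5}+Z(t-s)^{2/5}\le Z(t)^{2/5}.
$$
In the variable $W=Z(t-s)/Z(t)$ this reads $Z(s)\le Z(t)Y$, where
$Y=(1-W^{2/5})^{5/2}$. Therefore
\begin{equation}\label{L}
\int_0^tV(t-s)e^{-AZ(s)}ds\ge Z(t)\,L\big(AZ(t)\big),\qquad
L(z)=\langle e^{-zY}\rangle ,
\end{equation}
with $W$ uniform on $(0,1)$. The variable $Y$ has the density
$\rho(y)=y^{-3/5}(1-y^{2/5})^{3/2}$ on $(0,1)$. Its first two moments are beta
integrals:
$$
b\equiv\langle Y\rangle=\frac{15\pi}{512}=0.092038\ldots,\qquad
\langle Y^2\rangle=\frac{256}{9009}=0.028416\ldots
$$

Let us prove that
\begin{equation}\label{Lb}
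L(z)\ge(1+2bz)^{-1/2},\qquad z\ge0 .
\end{equation}
The right side is the Laplace transform of
$\rho_1(y)=(2\pi by)^{-1/2}e^{-y/(2b)}$. In the variable $\xi=y^{2/5}$, the
function $\ell=\ln(\rho/\rho_1)$ satisfies
$$
\xi(1-\xi)\frac{d\ell}{d\xi}=-\frac14-\frac54\,\xi+\frac5{4b}\,\xi^{5/2}
-\frac5{4b}\,\xi^{7/2}.
$$
By Descartes' rule the right side has at most two positive zeros, so $\ell$
has at most three zeros in $(0,1)$. Also $\rho<\rho_1$ near $y=1$ and for
$y\ge1$. Hence $\rho-\rho_1$ changes sign at most three times on
$(0,\infty)$.

Laguerre's rule \cite{PS} states that the number of zeros of a Laplace
transform inside its interval of convergence, counted with multiplicity, does
not exceed the number of sign changes of the original function. So
$\Delta(z)=L(z)-(1+2bz)^{-1/2}$ has at most three zeros on $z>-1/(2b)$. We
have $\Delta(0)=\Delta'(0)=0$ and $\Delta''(0)=\langle Y^2\rangle-3b^2>0$,
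while $\Delta\to-\infty$ as $z\to-1/(2b)$. The third zero is therefore
negative, and (\ref{Lb}) follows.

From (\ref{general}), (\ref{L}) and (\ref{Lb}) we get
\begin{equation}\label{rate}
e^{-Z}\le n\le\exp\Big(-\frac{Z}{\sqrt{1+2BZ}}\Big),\qquad
B=\frac b{\ln2}=0.13278\ldots
\end{equation}
To integrate this, let $\theta$ be the function inverse to $Z(t)$, and put
$w=Z/\sqrt{1+2BZ}$. Then
$$
Z=w\big(Bw+\sqrt{1+B^2w^2}\big)\le we^{Bw}.
$$
By (\ref{aval}) the ratio $\theta(w)/w^{2/5}$ does not increase, so
$\theta(we^{Bw})\le\theta(w)e^{2Bw/5}$. Integration by parts gives
$$
N_*=I_0\int_0^\infty\theta(w)e^{-w}dw,\qquad
N\le I_0\int_0^\infty\theta(w)e^{2Bw/5}e^{-w}dw .
$$
Apply Chebyshev's integral inequality, with the weight $w^{2/5}e^{-w}$, to the
nonincreasing function $\theta(w)/w^{2/5}$ and the increasing function
$e^{2Bw/5}$. It follows that {\em under the condition (\ref{aval}), and in
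particular for the profile (\ref{u}) with any $\sigma$,}
\begin{equation}\label{main}
1\le\frac N{N_*}\le\Big(1-\frac{2B}5\Big)^{-7/5}<1.08 .
\end{equation}

Thus $1.04\,N_*$ gives the number of droplets within 4 percent. For the
profile (\ref{u}) this means $0.887\,I_0t_*<N<0.958\,I_0t_*$. For comparison,
the excluded volume equation of \cite{KMS}, taken for point sinks, stops
nucleation at $t_*$ and gives $\frac57I_0t_*$. That is at least 19 percent
below the total number.

The size spectrum is controlled as well, because the size of a droplet is a
fixed function of its age. By (\ref{rate}) and (\ref{main}), the density of
birth times $I_0n/N$ is at least $(1.08)^{-1}I_0e^{-Z}/N_*$. Its total
variation distance from the density $I_0e^{-Z}/N_*$ is therefore less than
$0.075$. In the units $t_*$ the latter density does not depend on $\sigma$.

\medskip

The third step is the comparison with the mean field approach, for the profile
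(\ref{u}). In that approach
$$
n_0=e^{-m},\qquad m(t)=c\int_0^t(t-s)^{3/2}n_0(s)\,ds,\qquad
N_0=I_0\int_0^\infty n_0\,dt .
$$
In the variable $z=\frac25ct^{5/2}$ the equation becomes
$m(z)=z\langle n_0(zY)\rangle$. Put
$$
\omega=\frac{N_0}{\kappa^{2/5}N_*}=\frac1{\Gamma_E(2/5)}
\int_0^\infty z^{-3/5}e^{-m(z)}dz .
$$
This number does not depend on $\sigma$. From $n_0\le1$ we get $m\le z$, and
then $m\ge zL(z)\ge z/\sqrt{1+2bz}$. The integration leading to (\ref{main}),
with $b$ in place of $B$, gives $\omega\le(1-2b/5)^{-7/5}<1.054$.

For a lower bound, note that $2b<1/5$ and $\ln(1+x)\le x/\sqrt{1+x}$ for
$x\ge0$. Hence $n_0\le(1+z/5)^{-5}$, that is,
$$
1-n_0(z)\ge z\,j(z),\qquad j(z)=\frac15\sum_{i=1}^5(1+z/5)^{-i}.
$$
The function $j$ and its positive integer powers are convex. Jensen's
inequality with the weight $Y/b$ gives
$$
z-m\ge z^2\langle Yj(zY)\rangle\ge bz^2j(\gamma z),\qquad
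\gamma=\langle Y^2\rangle/b=0.30873\ldots
$$
Write $e^{-m}=e^{-z}e^{z-m}$ and expand the second factor. Jensen's inequality
in each term, with the weight $z^{2k-3/5}e^{-z}$, yields
$$
\omega\ge\sum_{k\ge0}\frac{b^k}{k!}\,\frac{\Gamma_E(2k+2/5)}{\Gamma_E(2/5)}\,
\Big[j\big(\gamma(2k+2/5)\big)\Big]^k .
$$
The term $k=0$ equals 1, and the next three exceed $0.0346$, $0.0051$ and
$0.0009$. So
\begin{equation}\label{omega}
1.04<\omega<1.054 .
\end{equation}

Next we show that $N\ge N_0$. That the profiles prolong nucleation was argued
on physical grounds in \cite{dense}. The mean of $U$ is
$c\int_0^t(t-s)^{3/2}n(s)\,ds$, and Jensen's inequality gives
$n\ge e^{-\langle U\rangle}$. Take $\nu=\int_0^tn\,ds$ as the independent
variable, and put $g(\nu)=dt/d\nu=1/n$. The inequality becomes
$$
g\le K[g],\qquad K[g](\nu)=\exp\Big(c\int_0^\nu
\Big(\int_{\nu'}^\nu g(\nu'')\,d\nu''\Big)^{3/2}d\nu'\Big).
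$$
The corresponding mean field function satisfies $g_0=K[g_0]$. On an interval
$[0,\nu_1]$ with $I_0\nu_1<\min(N,N_0)$, both $g$ and $g_0$ are bounded. The
operator $K$ is increasing, and it is Lipschitz on bounded sets. So on this
interval
$$
(g-g_0)_+(\nu)\le C\int_0^\nu(g-g_0)_+\,d\nu' ,
$$
and Gronwall's lemma gives $g\le g_0$. If $N$ were less than $N_0$, then
$t(\nu)=\int_0^\nu g\,d\nu'$ would stay bounded as $\nu\to N/I_0$. This is
impossible because $n>0$ at all times.

Together with (\ref{main}) and (\ref{omega}), this proves that {\em for every
$\sigma$}
\begin{equation}\label{mf}
0.962\,\kappa^{2/5}\le\frac{N_0}N\le\min\big(1,\ 1.054\,\kappa^{2/5}\big).
\end{equation}

\medskip

Consider now the two limits. For large $\sigma$, split the integral
(\ref{kappa}) at $\beta=\sqrt{\ln\delta}$. Since $T\le e^{-\beta^2}$, we get
$\kappa\delta\le2(\ln\delta)^{3/2}+1$. On the other hand,
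$H\sim e^{-\beta^2}/(2\beta^3)$ for large $\beta$. So $1-e^{-\delta H}\to1$
uniformly for $\beta\le a\sqrt{\ln\delta}$, with any fixed $a<1$. Hence
$\kappa\sim(\ln\sigma)^{3/2}\sigma^{-1/2}$, and for all sufficiently large
$\sigma$
$$
0.94\,\frac{\sigma^{1/5}}{(\ln\sigma)^{3/5}}\le\frac N{N_0}\le
1.04\,\frac{\sigma^{1/5}}{(\ln\sigma)^{3/5}} .
$$

For small $\sigma$, choose the unit of time so that $c=1$, and put
$\varepsilon(t)=\langle(U-m)^2\rangle^{1/2}$. This function is locally
bounded, because $U$ is at most the sum of the profiles of all candidates. At
a point $o$ with time $t$,
$$
U(o)-m(t)=M+I_0\int u(o-q)\big(e^{-U(q)}-e^{-m(t_q)}\big)\,dq ,
$$
where $M$ is the integral of $u(o-q)$ against the compensated process of
births. The rate is at most $I_0$, so
$$
\langle M^2\rangle\le I_0\int u^2(o-q)\,dq=C_1\delta\,z(t),\qquad
C_1=6\int_0^\infty h^2d\beta .
$$
Minkowski's inequality gives
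$$
\varepsilon(t)\le\sqrt{C_1\delta\,z(t)}+\int_0^t(t-s)^{3/2}\varepsilon(s)\,ds .
$$
By Gronwall's lemma, $|n-n_0|\le\varepsilon\to0$ for each $t$ as $\sigma\to0$.
The bound (\ref{rate}) permits dominated convergence, so $N/N_0\to1$ and
$N/N_*\to\omega$. In particular, the constant $1.08$ in (\ref{main}) cannot be
replaced by $1.04$.

It remains to locate the 15 percent level. Formulas (\ref{u}) and (\ref{T}),
with tabulated values of ${\rm erfc}$, give
$$
\begin{array}{c|cccc}
\beta&1/4&1/2&3/4&1\\ \hline
H&2.47497&0.70771&0.24775&0.08907\\
T&0.86207&0.60187&0.36075&0.18973
\end{array}
$$
These points divide the half-line into five intervals. With the weight
$6\beta^2$, the integral of 1 over an interval is the increment of $2\beta^3$,
and the integral of $H$ is the decrement of $T$. The function
$1-e^{-\delta H}$ is increasing and concave in $H$.

Let $\sigma=1$. On the first interval, bound $1-e^{-\delta H}$ from below by
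its value at $\beta=1/4$. On the other four, bound it by its chord as a
function of $H$, with $H(\infty)=0$. The five contributions to $\kappa\delta$
exceed
$$
0.0258,\quad0.1119,\quad0.1430,\quad0.1132,\quad0.1300 ,
$$
so $\kappa(1)>0.74$.

Let $\sigma=12.5$, that is, $\delta=2.5$. On the four finite intervals use
Jensen's inequality, replacing $H$ by its weighted mean. On the last one use
$1-e^{-\delta H}\le\delta H$. The contributions are less than
$$
0.0313,\quad0.2076,\quad0.3787,\quad0.3575,\quad0.4744 ,
$$
so $\kappa(12.5)<0.58$.

Now $0.962\cdot0.74^{2/5}>0.852$ and $1.054\cdot0.58^{2/5}<0.848$. Since
$\kappa$ decreases, (\ref{mf}) gives
\begin{equation}\label{crit}
0\le\frac{N-N_0}N<0.15\quad(\sigma\le1),\qquad
\frac{N-N_0}N>0.15\quad(\sigma\ge12.5).
\end{equation}

So, when the tolerance of \cite{source} is imposed on the number of droplets
rather than on the profile, the mean field approach is valid on a range of
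$\sigma$ at least 400 times wider than $\sigma<1/400$. We have not determined
where between 1 and 12.5 it ceases to be valid. All these statements are
proved for the model (\ref{model}). The simplifications of the model itself
(point sinks, a fixed growth law and a linearized activation barrier) rely on
$v_l/v_v\ll1$ and $\Gamma\gg1$, and their errors are not estimated here.

The stationary region around a droplet is indeed narrow: $h$ falls to $0.85$
already at $\beta\approx0.089$. But its width does not enter (\ref{main}).
Once the consumption has the avalanche property (\ref{aval}), the excluded
volume of a solitary droplet fixes the total number of droplets within 4
percent, whatever the shape of the profiles and however strongly they overlap.

\end{document}
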